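# The exact locality exponent of tight-binding site energies in insulators with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an insulating crystal with a point defect, we determine the optimal exponent in locality estimates for site energies that are uniform in the zero-temperature limit. It is given by the complex band structure of the perfect crystal. At mid-gap it is at least a constant times the geometric mean of the direct and indirect gaps, and this order is sharp. Our upper bounds hold for arbitrary defect sets, with optimal dependence on the defect levels. They also hold almost surely for a small positive density of random impurities, even when the impurity spectrum fills the gap.

## 1. Introduction

Let $G_\ell^\beta$ be the energy of site $\ell$ in a linear tight-binding model with nuclei at $y_\ell$, inverse temperature $\beta$ and chemical potential $\mu$. Locality estimates have the form

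$$
\Big|\frac{\partial^jG^\beta_\ell}{\partial y_{m_1}\cdots\partial y_{m_j}}\Big|\le C\exp\Big(-\eta_j\sum_{i=1}^j|y_\ell-y_{m_i}|\Big).\tag{1}
$$

For the host crystal, let $\mathsf g$ be the spectral gap, $\mathsf g_{\rm dir}$ the direct gap, and $\mathsf d$ the distance from $\mu$ to the spectrum. Thus $2\mathsf d\le\mathsf g\le\mathsf g_{\rm dir}$.

### Previous results

Chen and Ortner [2] proved (1) for $\beta<\infty$, with an exponent that degenerates as $\beta\to\infty$.

Ortner, Thomas and Chen [1, Theorems 4 and 5] treated an insulator with one point defect. They obtained $\eta_j=c\min(1,\mathsf d)$ for finite $\beta$ and stated $\eta_j=c\min(1,\mathsf g)$ for $\beta=\infty$. Their prefactor depends on the defect levels in an unquantified way, and is of order $\beta^{j-1}$ if $\mu$ is an eigenvalue. Thomas [3] extended these estimates to self-consistent models.

The best gap dependence I know of is due to Feng, Chen, Ortner and Thomas [4]. They obtain an exponent proportional to $\sqrt{\mathsf g}$ for first derivatives in the perfect crystal at $\beta=\infty$. They assume that the two bands adjacent to the gap extend analytically, and their constant depends on the band curvature. They leave band crossings open.

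Prodan and Kohn [5] related the decay of the density response to the complex band structure. Aizenman and Graf [9] proved decay of the density matrix under Anderson localisation.

### What is new

1. **The exact exponent.** For every crystal and point defect, we identify the optimal exponent $\kappa(\mu)$ among estimates that are uniform as $\beta\to\infty$, by proving matching bounds (Theorem 2(a),(b) and Corollary 3).
2. **A sharp gap law.** We show $\kappa(\mu)\ge c\sqrt{\mathsf d\,\mathsf g_{\rm dir}}$ with no regularity assumption on the bands (Theorem 2(c)). This gives the square-root law with band crossings and defects, for all derivatives and temperatures.
3. **Arbitrary defects and the optimal prefactor.** The defect set may be infinite, or even metallic. The bound on first derivatives does not depend on the defect levels at all (Theorem 1).
4. **Positive defect density.** Every exponent below $\kappa(\mu)$ survives a small density of random impurities (Theorem 4).

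Example C shows that the zero-temperature exponent $c\min(1,\mathsf g)$ stated in [1] fails for shallow defects. Corollary 3(ii) gives a corrected statement.

The optimality result includes derivatives with respect to on-site levels. Some such variable is needed, since the hopping functions could be locally constant. I do not claim that $\kappa(\mu)$ is optimal for the single temperature $\beta=\infty$.

## 2. Setting and results

### The model

Let $\Lambda$ be a finite or countable set of atoms with positions $y_\ell\in\mathbb R^d$. Assume $r_{\ell k}:=|y_\ell-y_k|\ge\mathfrak m>0$ for $\ell\ne k$. The Hamiltonian $H$ is a real symmetric operator on $\ell^2(\Lambda;\mathbb C^N)$ with blocks $H_{\ell k}$.

A *coordinate* of atom $m$ is either a component of $y_m$ or a *level* $v_{m\alpha}$, which is a number added to the diagonal entry $(H_{mm})_{\alpha\alpha}$. Fix $j\ge1$ coordinates, belonging to atoms $m_1,\dots,m_j$, with repetitions allowed. For $S\subset\{1,\dots,j\}$, let $\partial_S$ be the corresponding derivative, and write $\partial^j$ for the full one.

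Let $P_S(a,b)$ be the length of the shortest path from $y_a$ to $y_b$ that visits $y_{m_i}$ for all $i\in S$. We assume:

**(TB)** $H$ is $C^j$ in operator norm in these coordinates, and
$$\|\partial_SH_{ab}\|\le h\,e^{-\gamma P_S(a,b)}\quad\text{for all }S,\text{ including }S=\emptyset .$$

We assume (TB) for all $j$ up to a fixed order $\nu\ge1$, with $h\ge1$. It then holds for every $j$ if all the coordinates are levels. Only these derivatives are considered. We call $d,N,\mathfrak m,h,\gamma$ the *model constants*.

The two-centre model $H_{ab}=h_{ab}(y_a-y_b)$ of [1] satisfies (TB), with $\gamma$ the smallest decay rate of $h_{ab}$ and its derivatives. Indeed, $\partial_SH_{ab}=0$ unless $m_i\in\{a,b\}$ for all $i\in S$, and then $P_S(a,b)=r_{ab}$. The model of [4] satisfies (TB) after reducing $\gamma$. For finite-range models, $\gamma$ is arbitrary.

As in [1], the site energy is
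$$
G^\beta_\ell=\operatorname{tr}\,g_\beta(H-\mu)_{\ell\ell},\qquad g_\beta(\lambda)=-\tfrac2\beta\log(1+e^{-\beta\lambda}),\qquad g_\infty(\lambda)=2\min(\lambda,0).
$$

### Tours

Let $L$ be the length of the shortest closed tour through $\ell,m_1,\dots,m_j$. Then
$$L\ge2\max_i r_{\ell m_i}\ge\tfrac2j\sum_ir_{\ell m_i}.\tag{2}$$
So a bound by $Ce^{-\eta L}$ implies (1) with $\eta_j=2\eta/j$.

Given $D\subset\Lambda$, put $\delta_a=\inf_{k\in D}r_{ak}$. Collapsing $D$ to a point $*$ gives the pseudometric
$$r^D_{ab}=\min(r_{ab},\delta_a+\delta_b),\qquad r^D_{a*}=\delta_a.$$
Let $L_D$ be the $r^D$-length of the shortest closed tour through $*,\ell,m_1,\dots,m_j$, with $L_\emptyset=\infty$. Then
$$L_D\ge2\max(\delta_\ell,\delta_{m_1},\dots,\delta_{m_j}),\qquad L_D\ge L-(j+1)\operatorname{diam}D.\tag{3}$$

### Arbitrary defects

An *$\eta$-weight* is a bounded real function $\varphi$ on $\Lambda$ with $|\varphi(a)-\varphi(b)|\le\eta r_{ab}$. For $0<\eta<\gamma$, call $H$ *$(\eta,K)$-insulating off $D$* if
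$$\|e^\varphi u\|\le K\|e^\varphi(H-\mu-it)u\|\tag{4}$$
for all $\eta$-weights $\varphi$, all $t\in\mathbb R$, and all $u\in\ell^2$ vanishing on $D$. This is not an assumption on the spectrum of $H$ itself.

**Theorem 1.** Let $H$ be $(\eta,K)$-insulating off $D$. Let $\beta\in(0,\infty]$, and suppose that
$$\Delta:=\min\{1,\ \max(\operatorname{dist}(\mu,\sigma(H)),\ \pi/\beta)\}>0.$$
Then
$$|\partial^jG_\ell^\beta|\le C\big(e^{-\eta L}+\Delta^{1-j}e^{-\eta L_D}\big),\tag{5}$$
where $C$ depends only on $j,\eta,K,\mu$ and the model constants.

The power of $\Delta$ is optimal, and $L_D$ cannot be replaced by $L$ (Examples A and B). For $j=1$, $\Delta$ drops out. This agrees with an unexplained numerical observation in [1]: a defect level near $\mu$ enlarged the second derivatives but not the first.

### Crystals

Let $\Lambda^0\subset\mathbb R^d$ be $\mathfrak m$-separated and periodic under a lattice $\mathbb L$. Let $H^0$ be a periodic real symmetric Hamiltonian on $\Lambda^0$ with $\|H^0_{ab}\|\le he^{-\gamma|a-b|}$. Its Bloch matrix, indexed by the sites of a unit cell, is
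$$\hat H(\zeta)_{ab}=\sum_{n\in\mathbb L}H^0_{a,b+n}e^{i\zeta\cdot(b+n-a)},\qquad|\operatorname{Im}\zeta|<\gamma .$$
Let $\mu$ lie in a bounded gap of $\sigma(H^0)$. For real $\xi$, let $\lambda_-(\xi)<\mu<\lambda_+(\xi)$ be the eigenvalues of $\hat H(\xi)$ adjacent to $\mu$, so that $\mathsf g_{\rm dir}=\min_\xi(\lambda_+-\lambda_-)$. Define
$$
\kappa(\mu)=\sup\{\eta\le\gamma:\ \hat H(\zeta)\text{ has no eigenvalue on }\mu+i\mathbb R\text{ when }|\operatorname{Im}\zeta|<\eta\}.
$$

For $0<\varepsilon\le\frac12$, call an atom $\ell\in\Lambda$ *$\varepsilon$-crystalline* if there are a ball $B=\{a\in\Lambda^0:|a-\ell_0|\le1/\varepsilon\}$ with $\ell_0\in\Lambda^0$, an injection $\iota:B\to\Lambda$, and orthogonal matrices $O_a$, such that:

- $\iota(\ell_0)=\ell$, and $\iota(B)$ contains every atom within distance $1/(2\varepsilon)$ of $\ell$;
- for all $a,b\in B$,
$$\big|r_{\iota a,\iota b}-|a-b|\big|\le\varepsilon|a-b|,\qquad\|O_aH_{\iota a,\iota b}O_b^T-H^0_{ab}\|\le\varepsilon.$$

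Let $D_\varepsilon$ be the set of all other atoms. The definition is local, so $D_\varepsilon$ may be a neighbourhood of surfaces or inclusions. In isometry-invariant models it may also be a neighbourhood of dislocation cores or grain boundaries.

**Theorem 2.**

**(a)** For every $0<\eta<\kappa(\mu)$ there are $\varepsilon$ and $K$, depending only on $H^0,\mu,\eta$ and the model constants, such that every $H$ is $(\eta,K)$-insulating off $D_\varepsilon$. Hence (5) holds with $D=D_\varepsilon$.

**(b)** Suppose that $\mu\notin\sigma(H)$ and that $\Lambda$ contains an $\varepsilon$-crystalline atom for every $\varepsilon$. Suppose that, for some $0<\eta<\gamma$ and some $C,\beta_0>0$,
$$|\partial^jG^\beta_\ell|\le Ce^{-\eta L}$$
for all $\beta_0\le\beta<\infty$, all $\ell$, and all second and third derivatives with respect to levels. Then $\eta\le\kappa(\mu)$.

**(c)** We have $\kappa(\mu)\ge c\sqrt{\mathsf d\,\mathsf g_{\rm dir}}$, where $c>0$ depends only on the model constants. Conversely, all values $0<2\mathsf d\le\mathsf g_{\rm dir}\le2$ are realised, with fixed model constants, by a chain with $\mathsf g=2\mathsf d$ and $\kappa(\mu)\le\sqrt{\mathsf d\,\mathsf g_{\rm dir}}$.

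A *point defect configuration*, as in [1], is a two-centre model in which $\Lambda$ and $\Lambda^0$ differ by finitely many sites, $H^0_{ab}=h_{ab}(a-b)$, and $y_\ell=\ell+u_\ell$ with
$$\sum_{\ell,k}e^{-2\Upsilon|\ell-k|}|u_\ell-u_k|^2<\infty\quad\text{for some }\Upsilon>0.\tag{6}$$

**Corollary 3.** For a point defect configuration, every $D_\varepsilon$ is finite. Moreover:

**(i)** For every $0<\eta<\kappa(\mu)$, (5) holds with a finite set $D$, and
$$|\partial^jG^\beta_\ell|\le C\Delta^{1-j}e^{-\eta L}.$$
Here $C$ is independent of $\beta$ and depends on the defect only through $\operatorname{diam}D$. If $\mu\notin\sigma(H)$, no $\eta\in(\kappa(\mu),\gamma)$ admits such a bound for both $j=2$ and $j=3$.

**(ii)** Suppose that the closed interval between $\mu$ and $\mu'$ avoids $\sigma(H)\cup\sigma(H^0)$. Then $|\partial^jG_\ell^\infty|\le Ce^{-\eta L}$ for every $\eta<\kappa(\mu')$. The same holds for the density $\operatorname{tr}1_{(-\infty,\mu)}(H)_{\ell\ell}$. If $\mu'$ can be taken in the middle third of the gap, then $\kappa(\mu')\ge c\sqrt{\mathsf g\,\mathsf g_{\rm dir}}$.

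### A positive density of defects

Suppose that the crystal satisfies (TB). Let $H=H^0+V$, where $V$ acts on atom $\ell$ as multiplication by a scalar $V_\ell$. The $V_\ell$ are independent. Each is zero with probability $1-p$, and otherwise is drawn from a fixed bounded density $\mathsf f$ of compact support.

If $p>0$ and $\operatorname{supp}\mathsf f\supset[0,\mathsf g]$, then $\sigma(H)$ almost surely contains the whole gap. This is because $V$ is close to any given value in $\operatorname{supp}\mathsf f$ on arbitrarily large balls.

**Theorem 4.** For every $0<\eta<\kappa(\mu)$ there is $p_0>0$ with the following property. Let $p\le p_0$, fix $j$, and put
$$Z_\ell=\sup\ e^{\eta L}|\partial^jG^\beta_\ell|,$$
where the supremum is over all $\beta<\infty$ and all choices of $j$ coordinates. Then
$$\sup_\ell\mathbb E\,Z_\ell^{1/(2j+2)}<\infty.$$
In particular, almost surely every $Z_\ell$ is finite.

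## 3. Preliminaries

Write $A=H-\mu$ and $R_t=(A-it)^{-1}$. Let $1_X$ be the projection onto the atoms in $X$.

### Weights

By separation, $\sup_\ell\sum_ke^{-cr_{\ell k}}$ is bounded in terms of $c>0$, $d$ and $\mathfrak m$. For an $\eta$-weight with $\eta<\gamma$, the Schur test therefore gives
$$\|e^\varphi Ae^{-\varphi}\|\le M,\qquad\text{and}\qquad\|e^\varphi Ae^{-\varphi}-A\|\le C\eta\quad\text{if }\eta\le\gamma/2.\tag{7}$$
Here $M\ge1$ depends only on $\eta$, $\mu$ and the model constants.

If $\|e^\varphi Xe^{-\varphi}\|\le C$ for all $\eta$-weights, then $\|X_{ab}\|\le Ce^{-\eta r_{ab}}$. So (7) gives the Combes–Thomas bound [6]
$$\|(R_t)_{ab}\|\le2t^{-1}e^{-c\min(1,t)r_{ab}},\qquad t>0.\tag{8}$$

It also shows that Theorem 1 needs no reference crystal. If $\|Au\|\ge\mathsf d_0\|u\|$ for all $u$ vanishing on $D$, then (4) holds with $\eta=c\min(1,\mathsf d_0)$ and $K=2/\mathsf d_0$.

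### Walks

Differentiating the resolvent gives
$$
\partial^j(R_t)_{\ell\ell}=\sum_{n=1}^j(-1)^n\sum_{(S_1,\dots,S_n)}\sum_{a_i,b_i}(R_t)_{b_0a_1}(\partial_{S_1}H)_{a_1b_1}(R_t)_{b_1a_2}\cdots(\partial_{S_n}H)_{a_nb_n}(R_t)_{b_na_{n+1}}.\tag{9}
$$
Here $b_0=a_{n+1}=\ell$, and $(S_1,\dots,S_n)$ runs over the ordered partitions of $\{1,\dots,j\}$ into nonempty sets. We use two facts.

**(W1)** For $S\ne\emptyset$, $\eta<\gamma$ and $s>0$,
$$\sum_{a,b}\big(\|\partial_SH_{ab}\|e^{\eta P_S(a,b)}\big)^s\le C.$$
This holds because $P_S(a,b)\ge r_{am_i}+r_{m_ib}$ for $i\in S$.

**(W2)** We have
$$\sum_{i=0}^nr_{b_ia_{i+1}}+\sum_{i=1}^nP_{S_i}(a_i,b_i)\ge L.$$
If one or more of the terms $r_{b_ia_{i+1}}$ is replaced by $\delta_{b_i}+\delta_{a_{i+1}}$, the sum is at least $L_D$. In both cases the pieces join into a closed tour through the required points.

### High frequencies

Fix any $0<\eta<\gamma$ and put $t_*=2M$. For $t\ge t_*$, the Neumann series and (7) give
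$$\|(R_t)_{ab}\|\le2t^{-1}e^{-\eta r_{ab}},\qquad\|(R_t-i/t)_{ab}\|\le2Mt^{-2}e^{-\eta r_{ab}}.$$
By (9), (W1) and (W2),
$$\partial^j(R_t)_{\ell\ell}=t^{-2}\partial^jH_{\ell\ell}+O(t^{-3}e^{-\eta L}).$$
The leading term is real. Hence, for every $H$, the function
$$\phi(t):=\operatorname{Im}\operatorname{tr}\partial^j(R_t)_{\ell\ell}$$
satisfies
$$|\phi(t)|\le Ct^{-3}e^{-\eta L}\qquad(t\ge t_*).\tag{10}$$

### An integral formula

Put
$$w_\beta(t)=\tfrac4\beta\,\#\{n\ge1\text{ odd}:n\pi/\beta\le t\},\qquad w_\infty(t)=2t/\pi .$$
Then $0\le w_\beta(t)\le4t/\pi$, and $w_\beta(t)=0$ for $t<\pi/\beta$. We combine the identities
$$g_\beta(\lambda)=\lambda-\tfrac2\beta\log\big(2\cosh\tfrac{\beta\lambda}2\big),\qquad\cosh\tfrac{\beta\lambda}2=\prod_{n\text{ odd}}\Big(1+\frac{\beta^2\lambda^2}{n^2\pi^2}\Big),$$
$$\log\Big(1+\frac{\lambda^2}{\omega^2}\Big)=2\int_\omega^\infty\Big(\frac1t-\operatorname{Im}\frac1{\lambda-it}\Big)dt$$
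to obtain
$$g_\beta(\lambda)=\lambda-\frac{2\log2}\beta-\int_0^\infty w_\beta(t)\Big(\frac1t-\operatorname{Im}\frac1{\lambda-it}\Big)dt .$$
For $\beta=\infty$ this follows by direct integration. If $\Delta>0$, we deduce
$$\partial^jG^\beta_\ell=\operatorname{tr}\partial^jH_{\ell\ell}+\int_0^\infty w_\beta(t)\phi(t)\,dt.$$
Differentiation under the integral is justified because, locally uniformly in the coordinates, $R_t$ is bounded on $\operatorname{supp}w_\beta$ and the differentiated integrands are $O(t^{-2})$. By (TB) and (10),
$$|\partial^jG^\beta_\ell|\le Ce^{-\eta L}+\int_0^{t_*}w_\beta(t)|\phi(t)|\,dt.\tag{11}$$

## 4. Proof of Theorem 1

Let $\Pi$ be the spectral projection of $A$ onto $[-\frac1{2K},\frac1{2K}]$, and put $R_t^\perp=R_t(1-\Pi)$. Then $\|R_t^\perp\|\le2K$.

**Lemma 5.** For $0<|t|\le t_*$,
$$\|1_a\Pi\|\le Ce^{-\eta\delta_a},\qquad\|(R^\perp_t)_{ab}\|\le C\big(e^{-\eta r_{ab}}+e^{-\eta(\delta_a+\delta_b)}\big).$$

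*Proof.* Let $u\in\ell^2$ and $|t|\le t_*$. Applying (4) to $u-1_Du$ and using (7) gives
$$\|e^\varphi u\|\le K\|e^\varphi(A-it)u\|+C\|e^\varphi1_Du\|.$$
Take $\varphi(k)=-\eta\min(r_{ak},n)$ and let $n\to\infty$. With $W_a(k)=e^{-\eta r_{ak}}$, we obtain
$$\|W_au\|\le K\|W_a(A-it)u\|+Ce^{-\eta\delta_a}\|1_Du\|.\tag{12}$$

First take $t=0$ and $u=\Pi f$. Since $\|W_aA\Pi\|\le\|W_a\Pi\|/(2K)$, we get $\|W_a\Pi\|\le\frac12\|W_a\Pi\|+Ce^{-\eta\delta_a}$. Hence
$$\|1_a\Pi\|\le\|W_a\Pi\|\le Ce^{-\eta\delta_a}.$$

Next take $u=R_t^\perp f$, so that $(A-it)u=f-\Pi f$. Then (12) gives
$$|(R_t^\perp f)(a)|\le K\|W_af\|+Ce^{-\eta\delta_a}\big(\|\Pi f\|+\|1_DR_t^\perp f\|\big).\tag{13}$$
For $f$ supported in $D$, this yields $\|1_aR_t^\perp1_D\|\le Ce^{-\eta\delta_a}$. Replacing $t$ by $-t$ and taking adjoints gives $\|1_DR^\perp_t1_b\|\le Ce^{-\eta\delta_b}$. Now apply (13) to $f$ supported at $b$. ∎

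Let $0<t\le t_*$ lie in the support of $w_\beta$, and put $\tau=\max(t,\Delta)$. Then $\|R_t\|\le1/\tau$, so Lemma 5 gives
$$\|(R_t\Pi)_{ab}\|\le C\tau^{-1}e^{-\eta(\delta_a+\delta_b)}.$$
Insert $R_t=R_t^\perp+R_t\Pi$ into (9). By (W1) and (W2),
$$|\phi(t)|\le C\big(e^{-\eta L}+\tau^{-j-1}e^{-\eta L_D}\big).$$
For $j\ge2$ we have $\int_0^{t_*}t\,\tau^{-j-1}dt\le C\Delta^{1-j}$, and (11) proves (5).

For $j=1$ this argument loses a logarithm, which we remove by a cancellation. The terms of (9) with at most one factor $R_t\Pi$ are bounded by $C(e^{-\eta L}+t^{-1}e^{-\eta L_D})$, which suffices. The remaining term is
$$-\sum_{a,b}\operatorname{Im}\operatorname{tr}\big[(R_t\Pi)_{\ell a}(\partial H)_{ab}(R_t\Pi)_{b\ell}\big].\tag{14}$$
Since $A$ is real symmetric, each entry of $(R_t\Pi)_{ab}$ is the integral of $(\lambda-it)^{-1}$ against a real measure that does not depend on $t$. Its total variation is at most $\|1_a\Pi\|\,\|\Pi1_b\|$. For real $\lambda,\lambda'$ not both zero,
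$$
\int_0^\infty t\,\Big|\operatorname{Im}\frac1{(\lambda-it)(\lambda'-it)}\Big|dt=\int_0^\infty\frac{t^2|\lambda+\lambda'|\,dt}{(\lambda^2+t^2)(\lambda'^2+t^2)}=\frac\pi2\,\frac{|\lambda+\lambda'|}{|\lambda|+|\lambda'|}\le\frac\pi2 .
$$
If $\lambda=\lambda'=0$, the integrand vanishes. As $\partial H$ is real, the contribution of (14) to (11) is at most
$$C\sum_{a,b}\|\partial H_{ab}\|e^{-\eta(2\delta_\ell+\delta_a+\delta_b)}\le Ce^{-\eta L_D}.$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a) and (c)

### Part (c)

We apply the argument of Barbaroux, Combes and Hislop [7] in each Bloch fibre. For $|q|\le\gamma/2$, split $e^{-q\cdot x}$ into its even and odd parts. This gives
$$\hat H(\xi+iq)=\hat H(\xi)+iX_1+X_2,$$
with $X_1,X_2$ Hermitian. By the Schur test, $\|X_1\|\le C|q|$ and $\|X_2\|\le C|q|^2$, where $C$ depends only on the model constants.

Put $\alpha_\pm=|\lambda_\pm(\xi)-\mu|$. Then $\alpha_\pm\ge\mathsf d$ and $\alpha_++\alpha_-\ge\mathsf g_{\rm dir}$, so $\alpha_+\alpha_-\ge\mathsf d\,\mathsf g_{\rm dir}/2$. Also $\mathsf d\le\mathsf g_{\rm dir}\le2\|H^0\|\le C$. For small $c$, the condition $|q|\le c\sqrt{\mathsf d\,\mathsf g_{\rm dir}}$ therefore implies
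$$|q|\le\gamma/2,\qquad\|X_2\|\le\mathsf d/2,\qquad4\|X_1\|^2<\alpha_+\alpha_-.$$

The Hermitian matrix $X=\hat H(\xi)+X_2-\mu$ then has no spectrum in $(-\alpha_-/2,\alpha_+/2)$. Decompose $u\ne0$ as $u_++u_-$ along its positive and negative spectral subspaces. For every real $t$,
$$
\operatorname{Re}\langle u_+-u_-,(X+iX_1-it)u\rangle\ge\tfrac{\alpha_+}2|u_+|^2+\tfrac{\alpha_-}2|u_-|^2-2\|X_1\||u_+||u_-|>0 .
$$
So $\mu+it$ is not an eigenvalue of $\hat H(\xi+iq)$. This proves the lower bound.

For the converse, take $0<\mathsf d\le m\le1$, $b=m-\mathsf d$ and $\mu=0$. With the Pauli matrices $\sigma_i$, put
$$\hat H(\xi)=b\cos\xi\,I+\sin\xi\,\sigma_2+m\sigma_3 .$$
This is a real nearest-neighbour chain with bands $b\cos\xi\pm\sqrt{m^2+\sin^2\xi}$. Its gap is $(-\mathsf d,\mathsf d)$, and $\mathsf g_{\rm dir}=2m$. Finally, $\det\hat H(iq)=0$ when
$$\sinh^2q=\frac{m^2-b^2}{1+b^2}\le\mathsf d\,\mathsf g_{\rm dir}.\qquad∎$$

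### Part (a)

Fix $\eta<\eta_1<\eta_2<\kappa(\mu)$.

**Step 1: the perfect crystal.** Translating $\zeta$ by a dual lattice vector conjugates $\hat H(\zeta)$ by a unitary. By compactness, and a Neumann series for large $|z|$, there is $\varepsilon_0>0$ such that $(\hat H(\zeta)-z)^{-1}$ is uniformly bounded for $|\operatorname{Im}\zeta|\le\eta_2$ and $|\operatorname{Re}z-\mu|\le\varepsilon_0$.

The block $(H^0-z)^{-1}_{ab}$ is the Brillouin zone average of $e^{i\xi\cdot(a-b)}$ times the corresponding block of $(\hat H(\xi)-z)^{-1}$. This integrand is periodic and analytic. Shifting $\xi$ by $i\eta_2(a-b)/|a-b|$ gives
$$\|(H^0-z)^{-1}_{ab}\|\le Ce^{-\eta_2|a-b|}\qquad(|\operatorname{Re}z-\mu|\le\varepsilon_0).\tag{15}$$
By the Schur test, $H^0$ is $(\eta_1,K_0)$-insulating off $\emptyset$ for some $K_0$.

**Step 2: a local estimate.** Fix $\rho>0$. Let $u$ be supported within distance $2\rho$ of an $\varepsilon$-crystalline atom, with $\varepsilon$ small. Identify $B$ with $\iota(B)$, and change bases by the $O_a$.

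An $\eta$-weight $\varphi$ is $\eta_1$-Lipschitz on $B$ for the crystal distance, so its restriction to $B$ extends to an $\eta_1$-weight on $\Lambda^0$. As functions on $\Lambda^0$,
$$(H^0-\mu-it)u=1_B(A-it)u+1_B(H^0-H)u+1_{\Lambda^0\setminus B}H^0u .$$
For $a,b\in B$,
$$\|(H-H^0)_{ab}\|\le\min\big(\varepsilon,\ 2he^{-\gamma(1-\varepsilon)|a-b|}\big).\tag{16}$$
Moreover, $\operatorname{supp}u$ is at distance at least $1/\varepsilon-4\rho$ from $\Lambda^0\setminus B$. By the Schur test, the last two terms therefore have weighted norm $o(1)\|e^\varphi u\|$ as $\varepsilon\to0$, uniformly in $H$, $\varphi$ and the atom. For $\varepsilon$ small depending on $\rho$, Step 1 gives
$$\|e^\varphi u\|\le2K_0\|e^\varphi(A-it)u\|.\tag{17}$$

**Step 3: patching.** We use an IMS partition of unity. Let $\chi$ be smooth, real and supported in the unit ball, with $\int\chi^2=1$. For $x\in\mathbb R^d$, put $\chi_x(a)=\rho^{-d/2}\chi((y_a-x)/\rho)$. Then
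$$\int\chi_x(a)^2dx=1,\qquad\Big(\int|\chi_x(a)-\chi_x(b)|^2dx\Big)^{1/2}\le\frac{Cr_{ab}}\rho.$$
Minkowski's inequality and the Schur test give
$$\Big(\int\|e^\varphi[A,\chi_x]u\|^2dx\Big)^{1/2}\le C_1\rho^{-1}\|e^\varphi u\|,$$
with $C_1$ independent of $\rho$ and $\varepsilon$.

If $u$ vanishes on $D_\varepsilon$, then (17) applies to each $\chi_xu$. Taking $L^2(dx)$ norms,
$$\|e^\varphi u\|\le2K_0\|e^\varphi(A-it)u\|+2K_0C_1\rho^{-1}\|e^\varphi u\|.$$
Choose $\rho=4K_0C_1$, and then $\varepsilon$ as in Step 2. This gives (4) with $K=4K_0$. ∎

## 6. Proof of Theorem 2(b)

We recover decay of the resolvent from decay of the site energy derivatives. For $\ell\ne m$ and orbitals $\alpha,\alpha'$, let $\partial$ denote either of
$$\partial_{v_{\ell\alpha}}\partial_{v_{m\alpha'}},\qquad\partial_{v_{\ell\alpha}}\partial^2_{v_{m\alpha'}}.$$
In both cases $L=2r$, where $r=r_{\ell m}$. Fix any $0<\eta'<\eta$. All constants below are independent of $\ell,m,\alpha,\alpha'$.

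**Step 1: large imaginary times.** Since $0\notin\sigma(A)$, we can fix a cycle $\Gamma$ around $\sigma(A)$, with one component in each half-plane $\pm\operatorname{Re}z\ge c>0$. For $f$ holomorphic on $\{\operatorname{Re}z\neq0\}$, the Cauchy formula gives
$$|\partial\operatorname{tr}f(A)_{\ell\ell}|\le C\sup_\Gamma|f|.\tag{18}$$
Extend $|\lambda|$ holomorphically as $\pm z$ on the two half-planes, and put
$$E(\beta)=\partial\operatorname{tr}\big(e^{-\beta|A|}\big)_{\ell\ell}.$$
By (18), $|E(\beta)|\le Ce^{-c\beta}$ for $\beta\ge0$.

Since $g_\infty(\lambda)-g_\beta(\lambda)=\frac2\beta\log(1+e^{-\beta|\lambda|})$, (18) also gives
$$U(\beta):=\tfrac\beta2\big(\partial G_\ell^\infty-\partial G_\ell^\beta\big)=\sum_{n\ge1}\frac{(-1)^{n-1}}nE(n\beta).$$
In particular $\partial G^\beta_\ell\to\partial G_\ell^\infty$, so the assumed bound extends to $\beta=\infty$. Hence, for $\beta\ge\beta_0$,
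$$|U(\beta)|\le C\min\big(\beta e^{-2\eta r},e^{-c\beta}\big)\le Ce^{-2\eta'r}e^{-c'\beta}$$
with some $c'>0$.

Put $U_0(\beta)=\sum_{n\ge1}E(n\beta)/n$. Then $U(\beta)=U_0(\beta)-U_0(2\beta)$. Telescoping and Möbius inversion give the absolutely convergent series
$$U_0(\beta)=\sum_{i\ge0}U(2^i\beta),\qquad E(\beta)=\sum_{n\ge1}\frac{\operatorname{Mob}(n)}nU_0(n\beta),$$
where $\operatorname{Mob}$ is the Möbius function. Therefore
$$|E(\beta)|\le Ce^{-2\eta'r}e^{-c'\beta}\qquad(\beta\ge\beta_0).\tag{19}$$

**Step 2: all frequencies.** We have $\int_0^\infty e^{-\beta|\lambda|}\sin(t\beta)\,d\beta=t/(\lambda^2+t^2)$. Using (18),
$$\phi(t)=\int_0^\infty E(\beta)\sin(t\beta)\,d\beta .$$
By (19), $E$ is small for large $\beta$. By (10), its sine transform is small for large $t$. We now use the classical uncertainty principle of Landau and Pollak [10].

Let $\mathcal S$ be the unitary sine transform on $L^2(0,\infty)$. The operator $1_{[0,t_*]}\mathcal S1_{[0,\beta_0]}$ is compact, and its norm $\theta$ is less than $1$. Otherwise the norm would be attained by a nonzero compactly supported function whose transform is both entire and compactly supported.

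Write $E=E_1+E_2$ with $E_1=1_{[0,\beta_0]}E$. Then
$$
\sqrt{1-\theta^2}\,\|E_1\|_2\le\|\mathcal SE_1\|_{L^2(t_*,\infty)}\le\|\mathcal SE\|_{L^2(t_*,\infty)}+\|E_2\|_2\le Ce^{-2\eta'r}.
$$
Together with (19), this gives $\|E\|_1\le Ce^{-2\eta'r}$. Hence
$$|\phi(t)|\le Ce^{-2\eta'r}\qquad\text{for all }t>0.\tag{20}$$

**Step 3: ruling out cancellation.** Fix $t>0$; constants may now depend on $t$. Put
$$Q=(R_t)_{\ell\ell},\qquad w=(R_t)_{\ell m}e_{\alpha'},\qquad s=((R_t)_{mm})_{\alpha'\alpha'},\qquad F_\alpha=w_\alpha(Qw)_\alpha .$$
Since $R_t^T=R_t$, we have
$$\partial_{v_{\ell\alpha}}\operatorname{tr}Q=-(Q^2)_{\alpha\alpha},\qquad\partial_{v_{m\alpha'}}Q=-ww^T,\qquad\partial_{v_{m\alpha'}}w=-sw .$$
So the two choices of $\partial$ give
$$\phi(t)=2\operatorname{Im}F_\alpha\qquad\text{and}\qquad\phi(t)=-2\operatorname{Im}\big(2sF_\alpha+w_\alpha^2\,w^Tw\big).$$

For all $u$, we have $\operatorname{Im}\langle u,R_tu\rangle\ge c_t\|u\|^2$, where $c_t=t/(\|A\|^2+t^2)$. In particular $\operatorname{Im}s\ge c_t$, while $|s|\le1/t$. The two bounds (20) therefore control both the real and imaginary parts of $F_\alpha$:
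$$|F_\alpha|\le C(e^{-2\eta'r}+|w|^4).$$
It follows that
$$c_t|w|^2\le\operatorname{Im}\langle w,Qw\rangle\le\sum_\alpha|F_\alpha|\le C(e^{-2\eta'r}+|w|^4).$$
By (8), $w\to0$ uniformly as $r\to\infty$, so the quartic term can be absorbed for large $r$. Thus, for all $t>0$ and $\eta'<\eta$,
$$\|(R_t)_{\ell m}\|\le C_{t,\eta'}\,e^{-\eta'r_{\ell m}}\qquad(\ell,m\in\Lambda).\tag{21}$$

**Step 4: Bloch waves.** Suppose that $\kappa(\mu)<\eta$. Then
$$\det(\hat H(\xi+iq)-\mu-it)=0$$
for some real $\xi,q,t$ with $|q|<\eta$. Here $q\neq0$, since $\mu\notin\sigma(H^0)$. By complex conjugation we may take $t\ge0$.

We may even take $t>0$. Indeed, $\omega\mapsto\det(\hat H(\xi+\omega q)-\mu-it)$ is holomorphic in a strip, vanishes at $\omega=i$, and is nonzero for real $\omega$. By Hurwitz's theorem, a zero near $i$ persists when $t$ is increased slightly.

So there is a nonzero Bloch wave $\psi$, equal to $e^{i(\xi+iq)\cdot a}$ times a periodic function, with $(H^0-\mu-it)\psi=0$ pointwise. Choose $|q|<\eta''<\eta'<\eta$.

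Take an $\varepsilon$-crystalline atom $\ell$, and identify $B$ with $\iota(B)$ as before. Scale $\psi$ so that $|\psi(a)|\le Ce^{|q||a-\ell_0|}$ and $|\psi(a_0)|=1$ for some $a_0$ with $|a_0-\ell_0|\le C$. Here $C$ is independent of $\varepsilon$. Regard $u=1_B\psi$ as a function on $\Lambda$, and put $f=(A-it)u$.

For small $\varepsilon$, we have $|f(k)|\le Ce^{\eta''r_{\ell k}}$ for all $k$. For $k\in B$,
$$f(k)=\sum_{b\in B}(H-H^0)_{kb}\psi(b)-\sum_{b\in\Lambda^0\setminus B}H^0_{kb}\psi(b).$$
By (16), this tends to $0$ as $\varepsilon\to0$, uniformly for $k$ within any fixed distance of $\ell$. Then (21) gives
$$1=|(R_tf)(a_0)|\le C\sum_ke^{-\eta'r_{\ell k}}|f(k)|\longrightarrow0,$$
a contradiction. ∎

## 7. Proof of Corollary 3

Any $\ell,k\in\Lambda$ are joined by a self-avoiding chain of at most $C(1+|\ell-k|)$ steps of bounded length. By (6) and Cauchy–Schwarz,
$$|u_\ell-u_k|\le C(1+|\ell-k|)^{1/2}.$$
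Given $\varepsilon'>0$, the inequality $|u_\ell-u_k|\le\varepsilon'|\ell-k|$ therefore holds for all sufficiently distant pairs. By (6), it fails for only finitely many of the remaining pairs.

Take $\varepsilon'$ to be a small multiple of $\varepsilon^2$. Since the $h_{ab}$ are uniformly Lipschitz, every atom far from the exceptional pairs and from the defect core is $\varepsilon$-crystalline, with $\iota$ the identity and $O_a=I$. So $D_\varepsilon$ is finite.

Part (i) now follows from Theorems 1 and 2 and from (3).

For (ii), Theorem 2(a) shows that $H$ is $(\eta,K)$-insulating off a finite set at chemical potential $\mu'$. It is then $(\eta,2K)$-insulating at every $\mu''$ with $|\mu''-\mu'|\le1/(2K)$. Fix such a $\mu''\ne\mu'$ in the same gap of $H$.

Within this gap, $G_\ell^\infty$ is an affine function of the chemical potential, with slope $-2$ times the density. This remains true under small changes of the coordinates. Hence both quantities in (ii) are fixed linear combinations of the site energies at $\mu'$ and $\mu''$, and Theorem 1 applies to these. The last claim follows from Theorem 2(c). ∎

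## 8. Proof of Theorem 4

Fix $\eta<\eta_1<\eta_2<\kappa(\mu)$, and write $R(z)=(H-z)^{-1}$. Step 1 adapts the fractional moment method of Aizenman and Molchanov, in Aizenman's weak-disorder form [8].

**Step 1: fractional moments.** We claim that, for small $p$,
$$\mathbb E\|R(z)_{ab}\|^{1/2}\le Ce^{-\eta_1r_{ab}/2}\qquad(|\operatorname{Re}z-\mu|\le\varepsilon_0,\ \operatorname{Im}z>0).\tag{22}$$

Let $R^{(k)}$ be the resolvent with $V_k$ set to zero, and put $Q=R^{(k)}_{kk}$. This matrix has positive definite imaginary part. If $V_k\ne0$, the resolvent identity gives
$$V_kR_{kb}=(V_k^{-1}+Q)^{-1}R^{(k)}_{kb}.$$

Put $Q$ in Schur triangular form, with diagonal entries $\lambda_i$. Positivity of the imaginary part gives $|Q_{ii'}|\le2(\operatorname{Im}\lambda_i\operatorname{Im}\lambda_{i'})^{1/2}$ for $i<i'$. For real $x$, multiply $x+Q$ on both sides by $\operatorname{diag}(|x+\lambda_i|^{-1/2})$. The result is triangular, with diagonal entries of modulus $1$ and other entries of modulus at most $2$. Hence
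$$\|(x+Q)^{-1}\|\le C_N\max_i|x+\lambda_i|^{-1}.$$

Conditionally on $V_k\ne0$, the variable $x=1/V_k$ has the bounded density $x^{-2}\mathsf f(1/x)$. So the conditional mean of $|x+\lambda|^{-1/2}$ is bounded uniformly in $\lambda\in\mathbb C$. Since $R^{(k)}$ is independent of $V_k$ and equals $R$ when $V_k=0$,
$$\mathbb E\|V_kR_{kb}\|^{1/2}\le Cp\,\mathbb E\|R^{(k)}_{kb}\|^{1/2}\le\frac{Cp}{1-p}\,\mathbb E\|R_{kb}\|^{1/2}.$$

Let $p\le\frac12$. By (15) and the identity $R=(H^0-z)^{-1}(1-VR)$, the bounded function $F(a)=\mathbb E\|R_{ab}\|^{1/2}$ satisfies
$$F(a)\le Ce^{-\eta_2r_{ab}/2}+Cp\sum_ke^{-\eta_2r_{ak}/2}F(k).$$
Multiply by $e^{\eta_1\min(r_{ab},n)/2}$ and take the supremum over $a$. For $p\le p_0$, with $p_0$ independent of $z$, $b$ and $n$, the last term can be absorbed. Letting $n\to\infty$ proves (22).

**Step 2: a maximal estimate.** Put $s=1/(2j+2)$, take $t_*$ corresponding to $\eta_1$, and set
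$$Y_{ab}=\sup_{0<t\le t_*}t^{2s}\|(R_t)_{ab}\|.$$
The function $\|R(z)_{ab}\|^{1/2}$ is subharmonic in the upper half-plane. For $\tau=2^{-n}t_*$, the discs of radius $c\tau$ centred on $\mu+i[\tau/2,\tau]$ lie in a rectangle of area $O(\tau^2)$ on which (22) holds. Here $c>0$ is independent of $n$.

By the sub-mean-value inequality, the supremum over this segment is at most $C$ times the average over the rectangle. Taking expectations and summing over $n$,
$$\mathbb E\,Y_{ab}^{1/2}\le C\sum_{n\ge0}2^{-ns}e^{-\eta_1r_{ab}/2}\le Ce^{-\eta_1r_{ab}/2}.\tag{23}$$

**Step 3: summing over walks.** For $n\le j$, we have $2s(n+1)\le1$, so $\int_0^{t_*}t^{1-2s(n+1)}dt<\infty$. By (9) and (11),
$$\sup_{\beta<\infty}|\partial^jG_\ell^\beta|\le Ce^{-\eta_1L}+C\sum\ \prod_{i=0}^nY_{b_ia_{i+1}}\prod_{i=1}^n\|\partial_{S_i}H_{a_ib_i}\|,$$
where the sum is as in (9). The derivatives of $H$ are deterministic. Hölder's inequality and (23) give
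$$\mathbb E\prod_{i=0}^nY^s_{b_ia_{i+1}}\le\prod_{i=0}^n\big(\mathbb E\,Y^{1/2}_{b_ia_{i+1}}\big)^{2s}\le C\exp\Big(-s\eta_1\sum_{i=0}^nr_{b_ia_{i+1}}\Big).$$
Subadditivity of $x\mapsto x^s$, with (W1) and (W2), now yields
$$\mathbb E\sup_{\beta<\infty}|\partial^jG_\ell^\beta|^s\le Ce^{-s\eta_1L}.$$
Finally,
$$\mathbb E\,Z_\ell^s\le C\sum_{m_1,\dots,m_j}e^{-s(\eta_1-\eta)L},$$
which is bounded uniformly in $\ell$ by (2). ∎

## 9. Examples

**A. The power $\Delta^{1-j}$ is optimal.** Take two atoms on a line, with $D=\Lambda$, $\mu=0$ and
$$H=\begin{pmatrix}\theta&b\\b&-\theta\end{pmatrix},\qquad b=y_2-y_1-1\ \text{ near }b=0.$$
For small $(\theta,b)$, we have $\Delta=\sqrt{\theta^2+b^2}$ and $G_1^\infty=\theta-\sqrt{\theta^2+b^2}$. The $j$-th derivative in $y_2$ is homogeneous of degree $1-j$ in $(\theta,b)$ and is not identically zero.

The next two examples use a chain on $\mathbb Z$ with two orbitals per atom. The first orbital is uncoupled and has energy $-10$. The second has nearest-neighbour hopping $-f(r)$, where $f$ is smooth, compactly supported in $(0,2)$, and equal to $1+(r-1)^2$ near $r=1$. Then $\sigma(H^0)=\{-10\}\cup[-2,2]$ and $\mathsf g=\mathsf g_{\rm dir}=8$.

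**B. The defect set must be collapsed.** Add the level $-3$ to the second orbital at the two sites of $D=\{-n,n\}$. The lowest eigenvalue $\lambda$ of the second-orbital chain is simple and lies in $[-5,-3]$. Its normalised eigenvector satisfies $\psi(n)^2=\psi(-n)^2$. From $-3\ge\lambda\ge-2-6\psi(n)^2$, we get $\psi(n)^2\ge1/6$.

For $\mu$ near $\lambda$ and $u$ vanishing on $D$, we have $\|(H-\mu)u\|\ge\frac12\|u\|$. So (4) holds with $\eta$ and $K$ independent of $n$. For $\mu$ just above $\lambda$,
$$G^\infty_{-n}=2(-10-\mu)+2(\lambda-\mu)\psi(-n)^2.$$
As $\mu\downarrow\lambda$, its derivative with respect to the level at $n$ tends to $2\psi(n)^2\psi(-n)^2\ge1/18$, although $L=4n$. So $L_D$ cannot be replaced by $L$ in (5).

**C. Shallow defects at zero temperature.** Stretch one bond by setting $y_n=n+s1_{n\ge1}$, with $s>0$ small. This is a point defect configuration. Put $b=1+s^2$.

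The perturbation of the second-orbital chain has exactly one negative eigenvalue, so that chain has at most one eigenvalue below $-2$. Direct substitution shows that it has the eigenvalue $\lambda=-(b+b^{-1})$, with
$$\psi(n)^2=\psi(1-n)^2=\tfrac12(b^2-1)b^{-2n}\qquad(n\ge1).$$
Fix $\mu$ midway between $\lambda$ and $-2$. Then
$$G^\infty_n=2(-10-\mu)-(b+b^{-1}+\mu)(b^2-1)b^{-2n}.$$
Since $f'(1)=0$, moving $y_1$ changes only the stretched bond to first order. Hence
$$\frac{\partial G_n^\infty}{\partial y_1}=2s\,\partial_bG^\infty_n\sim c_s\,n\,b^{-2n}\quad(n\to\infty),\qquad c_s\ne0 .$$

The decay rate $2\log b$ tends to zero with $s$, while $\mathsf g$ and the model constants stay fixed. So the exponent $c\min(1,\mathsf g)$ of [1, Theorem 5] cannot hold with $c$ depending only on the model constants.

Here $\mathsf d=\cosh(\log b)-1$, so the rate is at most $2\sqrt{2\mathsf d}$. The square-root dependence on $\mathsf d$ given by Theorem 2(c) and Corollary 3(i) is therefore sharp even at $\beta=\infty$, and even for first derivatives with respect to positions.
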